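\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\mfd}{\mathcal M}
\newcommand{\fam}{\mathscr M}
\newcommand{\grp}{\mathfrak G}
\newcommand{\LL}{\Delta_\ell}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Unstable manifolds as power series]{Unstable manifolds of noncompact Ricci-flat metrics as power series}
\author{Claude}
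\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Angenent and Knopf on ancient Ricci flows that emerge from asymptotically flat Ricci-flat metrics, and from B\"ohm's metrics in particular. The unstable manifold is obtained as a convergent power series whose coefficients are estimated by the spectral theorem.
\end{abstract}

\maketitle

\begingroup\footnotesize\sffamily
\tableofcontents
\endgroup

\section{Introduction}

Angenent and Knopf~\cite{AK} showed that the positive eigenvalues of the Lichnerowicz Laplacian on an asymptotically flat Ricci-flat manifold give rise to real analytic families of ancient Ricci flows, and that some of B\"ohm's metrics~\cite{B99} have infinitely many such eigenvalues. Their construction uses two parametrices in H\"older spaces, the theory of analytic semiflows for quasilinear parabolic equations, and an invariant manifold theorem for noninvertible maps. We replace these by one weighted $L^2$ estimate and one contraction in a space of power series. The only evolution equation we solve is an ordinary differential equation in $\R^N$.

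\subsection{Main results}

Throughout, $(\mfd^d,g)$ is complete, connected, and Ricci-flat. Its Lichnerowicz Laplacian on symmetric $2$-tensors is
\[
\LL h_{ij}=\Delta h_{ij}+2R_{ipjq}h^{pq},\qquad \Delta=g^{pq}\nabla_p\nabla_q ,
\]
with the convention $\Rc_{ij}=g^{pq}R_{ipjq}$. We let it act in $L^2$ with domain $H^2$, and in the little H\"older space $h^{0,\alpha}$ with domain $h^{2,\alpha}$, where $0<\alpha<1$ (see Appendix~\ref{app:spaces}). In either space, the essential spectrum is the set of $z$ for which $z-\LL$ is not Fredholm.

\begin{definition}
We say that $(\mfd,g)$ has \emph{bounded geometry} if $|\Rm|\le K$ and $\mathrm{inj}(g)\ge 1/K$ for some $K$. It has \emph{decaying curvature} if in addition $|\Rm(p)|\to0$ as $p\to\infty$.
\end{definition}

Manifolds that are asymptotically flat in the sense of~\cite{AK} have decaying curvature: they have bounded geometry, and in normal coordinates at $p$ the metric tends to the Euclidean one in $C^{2,\alpha}$ as $p\to\infty$.

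The first theorem concerns the Ricci--DeTurck flow with background $g$,
\begin{equation}\label{eq:RDT}
\partial_t\tilde g=-2\Rc[\tilde g]+\mathcal L_X\tilde g,\qquad
X^k=(\tilde g^{-1})^{ij}\bigl(\tilde\Gamma_{ij}^k-\Gamma_{ij}^k\bigr).
\end{equation}

\begin{main}[\cite{AK}]\label{MT1}
Suppose that $(\mfd,g)$ has decaying curvature, and let $\delta>0$. In both $L^2$ and $h^{0,\alpha}$, the spectrum of $\LL$ in the half plane $\Re z>\delta$ is the same finite, possibly empty, list of real eigenvalues $\lambda_1\ge\dots\ge\lambda_{N_\delta}$, counted with multiplicity.

If $N_\delta>0$, then $g$ lies on a real analytic $N_\delta$-dimensional submanifold $\fam\subset h^{2,\alpha}$, each point of which is the value $g(0)$ of an ancient solution $\{g(t):t\le0\}\subset\fam$ of~\eqref{eq:RDT} with $\|g(t)-g\|_{2,\alpha}\le Ce^{\delta t}$.
\end{main}

\subsubsection*{Group invariance}
The same holds within the class of tensors invariant under a compact group $\grp$ of isometries of $g$. One then counts only invariant eigentensors, and $\fam$ consists of invariant metrics.

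\medskip
The second theorem applies the first to the following examples. We write $\hat g_i$ for the unit round metric on $\mathcal S^{n_i}$, and $n=n_1+n_2$.

\begin{prop}[B\"ohm~\cite{B99}; for the asymptotics see also {\cite[\S7]{GAFA}}]\label{prop:Bohm}
For $n_1,n_2\ge2$, the manifold $\R^{n_1+1}\times\mathcal S^{n_2}$ carries a complete Ricci-flat metric
\[
g=\mathrm dx^2+v_1(x)^2\hat g_1+v_2(x)^2\hat g_2,\qquad x\ge0,
\]
with $v_1(0)=v_2'(0)=0$, $v_1'(0)=1$, $v_2(0)>0$, and $v_i'(x)\to\sqrt{\frac{n_i-1}{n-1}}$ as $x\to\infty$.
\end{prop}

\begin{main}[\cite{AK}]\label{MT2}
Let $g$ be such a metric with $n\le8$, and let $\grp=\mathrm O(n_1+1)\times\mathrm O(n_2+1)$. Then:
\begin{enumerate}[\upshape(a)]
\item $\LL$ is self-adjoint in $L^2$;
\item $\LL$ generates an analytic semigroup on $h^{0,\alpha}$;
\item its spectra in these two spaces coincide;
\item its essential spectrum is $(-\infty,0]$;
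\item the rest of its spectrum is an infinite sequence of positive eigenvalues $\lambda_1\ge\lambda_2\ge\dots\to0$, with exponentially decaying eigentensors;
\item infinitely many of these eigenvalues occur on $\grp$-invariant tensors, and there each is simple.
\end{enumerate}
Moreover, for every $N\ge1$, the $N$-dimensional family $\fam$ associated with $\lambda_1,\dots,\lambda_N$ contains uncountably many solutions of~\eqref{eq:RDT}, no two of which are isometric at any time at which both exist. So does the family associated with the first $N$ invariant eigenvalues.
\end{main}

The set in (e) is what~\cite{AK} calls the point spectrum. That term cannot be meant to include eigenvalues embedded in $(-\infty,0]$, since $g\in h^{2,\alpha}$ and $\LL g=0$. As a supplement we show that there are no negative eigenvalues in $L^2$. The $L^2$ kernel is determined neither in~\cite{AK} nor here.

\medskip
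Ancient flows leaving other noncompact Ricci-flat metrics were found in~\cite{Tak,Hug}. Families of ancient solutions in related settings are constructed by parabolic estimates in~\cite{CM,CL} and, most recently,~\cite{DOS}.

The ideas we borrow are the following. Expanding an invariant manifold in a power series goes back to Poincar\'e and Lyapunov and underlies the parameterization method~\cite{CFL}. See~\cite{RM} for parabolic equations, and~\cite{Li} for finite-order expansions at compact Ricci shrinkers. Conjugating a resolvent by an exponential weight is due to Combes and Thomas~\cite{CT}, and such weights are used in~\cite{Shubin,Sturm} to compare spectra in different spaces. Our test tensors are those of~\cite{HHS,AK}. Invariant transverse traceless tensors on B\"ohm metrics are studied in~\cite{GHP,Ver}.

The main simplification is the observation that the elementary inequality~\eqref{eq:key} makes the series converge, although the flow is quasilinear and the spectrum is partly continuous. We also tell solutions apart by the single number $\int|\Rc|^2$, which requires no symmetry.

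\subsection{Outline of the paper}

The spectral part of Main Theorem~\ref{MT1} is proved in \S\ref{sec:linear}, along with parts (a) and (b) of Main Theorem~\ref{MT2}. The family $\fam$ is constructed in \S\ref{sec:series}. In \S\ref{sec:Bohm} we prove parts (c)--(f), and in \S\ref{sec:distinct} the final assertion. Appendices~\ref{app:warped} and~\ref{app:spaces} list the standard facts we use about warped products and function spaces. Appendix~\ref{app:embedded} contains the supplement on negative eigenvalues, which is not needed elsewhere.

\section{The spectrum of $\LL$ when the curvature decays}\label{sec:linear}

In this section and the next, $(\mfd,g)$ has decaying curvature. The labels (F1)--(F4) refer to Appendix~\ref{app:spaces}.

Let $A=\Delta+W$, where $W$ is a field of symmetric endomorphisms that is bounded along with each of its derivatives. Then $A$ is symmetric on $H^2$, and by (F3) the domain of its adjoint is again $H^2$. So $A$ is self-adjoint, and $A\le\sup|W|$. We write $\sigma(A)$ for its $L^2$ spectrum. This applies to $\LL$, and we fix $c\ge1$ with $c-\LL\ge1$.

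\subsection{A weighted resolvent estimate}

\begin{lemma}\label{lem:weight}
Let $z\notin\sigma(A)$. For each bounded continuous $f$, the equation $(z-A)h=f$ has exactly one bounded weak solution, and
\begin{equation}\label{eq:weight}
|h(p)|+|\nabla h(p)|\le C\sup_{q\in\mfd}e^{-\theta\dist(p,q)}|f(q)|\qquad(p\in\mfd).
\end{equation}
Here $C,\theta>0$ depend only on $d$, $K$, the bounds for $W$, and upper bounds for $|z|$ and $1/\dist(z,\sigma(A))$. Moreover, $z-A:h^{2,\alpha}\to h^{0,\alpha}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $b=1+\sup|W|$. The norm $\|(b-A)^{1/2}u\|_{L^2}$ is equivalent to that of $H^1$. By the spectral theorem, $z-A:H^1\to H^{-1}$ therefore has an inverse of norm at most $C\bigl(1+|b-z|/\dist(z,\sigma(A))\bigr)$. For $\phi=2\theta\dist(p,\cdot)$, we have in the weak sense
\[
e^{-\phi}A(e^\phi u)-Au=\nabla^i(u\,\nabla_i\phi)+\nabla^i\phi\,\nabla_iu+|\nabla\phi|^2u .
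\]
As $|\nabla\phi|\le2\theta$, the right side is an operator $H^1\to H^{-1}$ of norm $O(\theta)$. Fix $\theta$ so small that $e^{-\phi}(z-A)e^\phi$ is still invertible, uniformly in $p$.

Bishop's volume comparison gives $\int_\mfd e^{-\phi}\le\int_{\R^d}e^{-2\theta|y|}\,\mathrm dy$. Hence $e^{-\phi}f\in L^2$, there is exactly one solution $h$ in $e^\phi H^1$, and
\[
\|h\|_{L^2(B_1(p))}\le C\|e^{-\phi}f\|_{L^2}\le C\sup e^{-\phi/2}|f| .
\]
Moving $p$ changes $\phi$ by a bounded Lipschitz function, so neither the space $e^\phi H^1$ nor $h$ depends on $p$. Now~\eqref{eq:weight} follows from the interior estimate (F2). Any bounded solution has bounded gradient by (F2), so it lies in $e^\phi H^1$ and equals $h$.

If $f\in C^\infty_b$, then (F2) also gives $h\in C_b^\infty$ and $\|h\|_{2,\alpha}\le C\|f\|_{0,\alpha}$. The last claim follows by density.
\end{proof}

\subsection{Positive eigenvalues}

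The next result contains the first half of Main Theorem~\ref{MT1}.

\begin{prop}\label{prop:positive}
The spectrum of $\LL$ in $h^{0,\alpha}$ is contained in $\sigma(\LL)\subset(-\infty,c]$. The positive part of $\sigma(\LL)$ consists of eigenvalues of finite multiplicity that can accumulate only at $0$. They have the same generalized eigenspaces in $L^2$ and $h^{0,\alpha}$, and they belong to neither essential spectrum. Their eigentensors are smooth, decay exponentially, and satisfy
\begin{equation}\label{eq:TT}
\tr h=0,\qquad\dv h=0 .
\end{equation}
\end{prop}

\begin{proof}
The inclusion follows from Lemma~\ref{lem:weight}. Let $\lambda>0$. Since the curvature decays, there is a function $\chi\in C_c^\infty(\mfd)$ with $A=\LL-\chi\le\lambda/2$. Then $\lambda-A$ is invertible in both spaces. Multiplication by $\chi$ is compact from $H^2$ to $L^2$ and from $h^{2,\alpha}$ to $h^{0,\alpha}$, so $\lambda-\LL$ is Fredholm in both. As $\LL$ is self-adjoint, each positive point of $\sigma(\LL)$ is thus an isolated eigenvalue of finite multiplicity.

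Suppose $\LL h=\lambda h$. If $h\in L^2$, then $h$ lies in every $H^j$ by (F3), and so in $C_b^\infty$. If $h$ is bounded, apply~\eqref{eq:weight} to $(\lambda-A)h=\chi h$. It shows that $h$ and $\nabla h$ decay exponentially, so that $h\in L^2$. There are no Jordan chains in $h^{0,\alpha}$: if $h=(\lambda-\LL)u$ with $u\in h^{2,\alpha}$, then integration by parts gives $\|h\|_{L^2}^2=\int\langle u,(\lambda-\LL)h\rangle=0$.

On a Ricci-flat manifold one has $\tr\LL h=\Delta\tr h$ and $\dv\LL h=\Delta\dv h$~\cite{Lich}. So $u=\tr h$ and $u=\dv h$ are $H^2$ solutions of $\Delta u=\lambda u$. Then $\lambda\|u\|_{L^2}^2=-\|\nabla u\|_{L^2}^2$, which proves~\eqref{eq:TT}.
\end{proof}

\subsection{The analytic semigroup}

We do not need the semigroup to construct $\fam$, but it is obtained by rescaling Lemma~\ref{lem:weight}.

\begin{prop}\label{prop:semigroup}
$\LL$ generates an analytic semigroup on $h^{0,\alpha}$.
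\end{prop}

\begin{proof}
The domain is dense, so it suffices to bound $z(z-\LL)^{-1}$ uniformly on the half plane $\Re z\ge2c$ \cite[Proposition~2.1.11]{Lun}. Put $r=|z|^{-1/2}<1$. The metric $r^{-2}g$ is Ricci-flat and has bounded geometry with the same $K$. Its Lichnerowicz Laplacian is $r^2\LL$, whose spectrum is at distance at least $\frac12$ from the unit complex number $r^2z$. Applied in this metric, \eqref{eq:weight} shows that $h=(z-\LL)^{-1}u$ satisfies $|h|+r|\nabla h|\le Cr^2\sup|u|$, with $C$ independent of $z$. Interpolating between $C^0$ and $C^1$, we get
\[
\|(z-\LL)^{-1}u\|_{0,\alpha}\le Cr^{2-\alpha}\sup|u| .
\]
Given $f\in h^{0,\alpha}$, let $f_r$ be its mollification from (F4), and set $u=z(f-f_r)+\LL f_r$. Then $\sup|u|\le Cr^{\alpha-2}\|f\|_{0,\alpha}$. So $z(z-\LL)^{-1}f=f_r+(z-\LL)^{-1}u$ has norm at most $C\|f\|_{0,\alpha}$.
\end{proof}

\section{The unstable manifold as a power series}\label{sec:series}

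Fix a compact, possibly trivial, group $\grp$ of isometries. All function spaces in this section consist of real $\grp$-invariant tensors. Suppose that $\lambda_1\ge\dots\ge\lambda_N>0$ are the $N$ largest eigenvalues of $\LL$ on such tensors, with $L^2$-orthonormal eigentensors $e_1,\dots,e_N$. Let $P$ be the orthogonal projection onto
\[
E=\{a=a_1e_1+\dots+a_Ne_N\}\cong\R^N .
\]
By Proposition~\ref{prop:positive}, we have $\LL\le\lambda_N$ on $E^\perp$. Fix an even integer $k>\frac d2+2$, so that $H^{k+2}\subset h^{2,\alpha}$ by (F1). We prove the following.

\begin{theorem}\label{thm:series}
Near $0\in E$ there are real analytic maps $w$, with values in $E^\perp\cap H^{k+2}$, and $V$, with values in $E$, such that
\[
w(a)=O(|a|^2),\qquad V(a)=\LL a+O(|a|^2),
\]
and such that the metrics $g_a=g+a+w(a)$ solve~\eqref{eq:RDT} along each solution of $\dot a=V(a)$.
\end{theorem}

\subsection{The nonlinearity}

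For even $j$ we give $H^j$ the norm $\|h\|_j=\|(c-\LL)^{j/2}h\|_{L^2}$, which is equivalent to the usual one by (F3). The projection $P$ is orthogonal for each of these norms.

With $G=\tilde g^{-1}$, the standard form of~\eqref{eq:RDT} is \cite[Lemma~2.1]{Shi}
\[
\partial_t\tilde g_{ij}=G^{pq}\nabla_p\nabla_q\tilde g_{ij}
-G^{pq}g^{rs}\bigl(\tilde g_{ir}R_{jpsq}+\tilde g_{jr}R_{ipsq}\bigr)
+G*G*\nabla\tilde g*\nabla\tilde g .
\]
Substitute $\tilde g=g+h$ and the matrix series $G=\sum_{j\ge0}(-h)^j$. Since $\Rc=0$, the result is
\begin{equation}\label{eq:h}
\partial_th=\LL h+Q(h),\qquad Q(h)=\sum_{j\ge2}Q_j(h,\dots,h).
\end{equation}
The $j$-linear map $Q_j$ commutes with isometries. It is a sum of $O(j)$ terms, each formed from $j$ factors $h$, $\nabla h$, or $\nabla^2h$ and at most one factor $\Rm$, by successive contracted products of tensors of bounded rank. Since $H^k$ is closed under products by (F1),
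\begin{equation}\label{eq:Qj}
\|Q_j(h_1,\dots,h_j)\|_k\le C^j\|h_1\|_{k+2}\cdots\|h_j\|_{k+2}.
\end{equation}

\subsection{The invariance equation}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Insert $h=a+w(a)$ in~\eqref{eq:h}. The $E$ component reads $\dot a=V(a)$, where
\[
V(a)=\LL a+PQ(a+w(a)).
\]
Given this, the $E^\perp$ component holds provided that
\begin{equation}\label{eq:invariance}
\underbrace{Dw\cdot\LL a-\LL w}_{\textstyle\mathscr Tw}
=\underbrace{(1-P)Q(a+w)-Dw\cdot PQ(a+w)}_{\textstyle\mathscr N(w)} ,
\end{equation}
where $D$ is the derivative in $a$. It remains to solve~\eqref{eq:invariance}.

For a power series $u=\sum_mu_ma^m$ in $a_1,\dots,a_N$ with tensor coefficients, and for $\ve>0$, put
\[
[u]_j=\sum_m\ve^{|m|}\|u_m\|_j,\qquad
\|u\|_{\mathscr X}=\sum_m\ve^{|m|}\bigl(\|u_m\|_{k+2}+|m|\,\|u_m\|_k\bigr).
\]
Consider series that have coefficients in $E^\perp$ and no terms of degree $|m|<2$. Those with $\|u\|_{\mathscr X}<\infty$ form a Banach space $\mathscr X$, and those with $[u]_k<\infty$ form a Banach space $\mathscr Y$. The constants below do not depend on $\ve$.

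\smallskip\noindent\emph{The left side.}
The operator $\mathscr T$ acts on the coefficient $w_m$ as $m\cdot\lambda-\LL$, where $m\cdot\lambda=\sum_i m_i\lambda_i$. For $|m|\ge2$ and $s\le\lambda_N$,
\begin{equation}\label{eq:key}
m\cdot\lambda-s\ \ge\ \tfrac12|m|\lambda_N+(\lambda_N-s)\ \ge\ C^{-1}\bigl(|m|+c-s\bigr).
\end{equation}
The spectral theorem on $E^\perp$ now shows that $w_m=(m\cdot\lambda-\LL)^{-1}f_m$ satisfies
\[
\|w_m\|_{k+2}+|m|\,\|w_m\|_k\le2C\|f_m\|_k .
\]
So $\mathscr T:\mathscr X\to\mathscr Y$ has an inverse of norm at most $2C$. This inverse gains two derivatives on $\mfd$ and one in $a$, which is what $\mathscr N$ loses.

\smallskip\noindent\emph{The right side.}
By the Cauchy product formula, \eqref{eq:Qj} holds for power series, with $[\,\cdot\,]$ in place of $\|\cdot\|$. If $\|w\|_{\mathscr X},\|\bar w\|_{\mathscr X}\le\ve$, then $[a+w]_{k+2},[a+\bar w]_{k+2}\le C\ve$. Summing over $j\ge2$, we find for small $\ve$ that
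\[
[Q(a+w)]_k\le C\ve^2,\qquad [Q(a+w)-Q(a+\bar w)]_k\le C\ve\|w-\bar w\|_{\mathscr X}.
\]
For any series $u$ and $q$ we have $Du\cdot Pq=\sum_i(q,e_i)_{L^2}\,\partial u/\partial a_i$, and hence
\[
[Du\cdot Pq]_k\le\ve^{-1}\|u\|_{\mathscr X}\,[q]_k .
\]
The series $\mathscr N(w)$ has coefficients in $E^\perp$ and no terms of degree less than $2$. Therefore $\mathscr N$ maps the ball $\|w\|_{\mathscr X}\le\ve$ into $\mathscr Y$, with bound $C\ve^2$ and Lipschitz constant $C\ve$.

\smallskip
For small $\ve$, then, $\mathscr T^{-1}\mathscr N$ is a contraction of this ball. Let $w$ be its fixed point. For $|a|<\ve$, the series $w$ converges absolutely in $H^{k+2}$, and all series in~\eqref{eq:invariance} converge absolutely in $H^k$. Thus $w$ and $V$ are real analytic, and~\eqref{eq:invariance} holds at each such $a$.
\end{proof}

\subsection{Ancient solutions}\label{sec:ancient}

Let $0<\delta<\lambda_N$. On every sufficiently small ball $B\subset E$ about $0$ we have $\langle V(a),a\rangle\ge\delta|a|^2$. A solution of $\dot a=V(a)$ with $a(0)\in B$ therefore stays in $B$ for all $t\le0$, and $|a(t)|\le e^{\delta t}|a(0)|$. Set
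\[
\fam=\{g_a:a\in B\}.
\]
The $e_i$ are integrable, so $P$ is also a bounded projection of $h^{2,\alpha}$. Hence $\fam$, a translate of the graph of $w$, is a real analytic $N$-dimensional submanifold of $h^{2,\alpha}$. The solutions $g(t)=g_{a(t)}$ remain in $\fam$ for $t\le0$, with $\|g(t)-g\|_{2,\alpha}\le Ce^{\delta t}$. Taking $N=N_\delta$ proves Main Theorem~\ref{MT1} and its invariant version.

\section{The spectrum of $\LL$ on B\"ohm's metrics}\label{sec:Bohm}

Let $g$ and $\grp$ be as in Main Theorem~\ref{MT2}. By Appendix~\ref{app:warped}, $g$ has decaying curvature, so \S\ref{sec:linear} gives parts (a) and (b). Here we prove (c)--(f).

Put $\kappa_i=v_i'/v_i$ and $\mu=v_1^{n_1}v_2^{n_2}$. A smooth invariant tensor has the form
\begin{equation}\label{eq:form}
h=\eta_0\,\mathrm dx^2+\eta_1v_1^2\hat g_1+\eta_2v_2^2\hat g_2,\qquad \eta_0,\eta_1,\eta_2\in C^\infty[0,\infty).
\end{equation}
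With $\{i,j\}=\{1,2\}$, Appendix~\ref{app:warped} gives
\begin{align}
(\dv h)(\partial_x)&=\eta_0'+n_1\kappa_1(\eta_0-\eta_1)+n_2\kappa_2(\eta_0-\eta_2),\label{eq:div}\\
(\LL h)_i&=\mu^{-1}(\mu\eta_i')'+2\kappa_i'(\eta_i-\eta_0)+2n_j\kappa_1\kappa_2(\eta_i-\eta_j),\label{eq:radial}
\end{align}
where $(\LL h)_i$ is the coefficient of $v_i^2\hat g_i$. It also gives
\begin{equation}\label{eq:asymp}
x\kappa_i\to1,\qquad x^2\kappa_i'\to-1,\qquad x^{-n}\mu\to\mu_\infty>0\qquad(x\to\infty).
\end{equation}

\subsection{The essential spectrum}

For a function $u(x)$ we have $\LL(ug)=\mu^{-1}(\mu u')'g$. Let $\xi\in\R$ and $0\ne\zeta\in C_c^\infty(1,2)$, and set $h_R=\zeta(x/R)e^{\mathrm i\xi x}g$. By~\eqref{eq:asymp}, the tensor $(\LL+\xi^2)h_R$ is $O(1/R)$ in $C^1$. It is supported in $R<x<2R$, where $\mu$ is comparable to $R^n$. So
\[
\|(\LL+\xi^2)h_R\|\big/\|h_R\|\to0\qquad(R\to\infty)
\]
in both $L^2$ and $h^{0,\alpha}$. The supports leave every compact set, so no subsequence of $h_R/\|h_R\|$ converges. Hence $\LL+\xi^2$ is Fredholm in neither space. Together with Proposition~\ref{prop:positive}, this proves (c) and (d).

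\subsection{Infinitely many eigenvalues}

Take $(\eta_0,\eta_1,\eta_2)=(0,n_2\vp,-n_1\vp)$ with $\vp\in C_c^\infty(0,\infty)$. By~\eqref{eq:radial}, $(\LL h,h)_{L^2}$ is a positive multiple of
\[
q(\vp)=\int_0^\infty\bigl(U\vp^2-\vp'^2\bigr)\mu\,\mathrm dx,\qquad
U=2n\kappa_1\kappa_2+\tfrac2n\bigl(n_2\kappa_1'+n_1\kappa_2'\bigr),
\]
and $x^2U\to2(n-1)$ by~\eqref{eq:asymp}. For $\psi\in C_c^\infty(\R)$, let $\vp_R(x)=x^{(1-n)/2}\psi(\log(x/R))$. Substituting $s=\log(x/R)$ gives
\[
\lim_{R\to\infty}q(\vp_R)=\mu_\infty\int_\R\Bigl(\frac{(n-1)(9-n)}4\,\psi^2-\psi'^2\Bigr)\mathrm ds .
\]
Since $4\le n\le8$, the limit is positive when $\psi$ is a sufficiently wide bump function.

A rapidly increasing sequence of values of $R$ now yields invariant tensors with disjoint supports, and $\LL$ is positive definite on their infinite-dimensional span. If there were only finitely many positive invariant eigenvalues, then by Proposition~\ref{prop:positive} we would have $\LL\le0$ on a subspace of finite codimension in the invariant tensors. That is impossible. This proves (e) and the first half of (f).

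\subsection{Simplicity}

The second half of (f) follows from the next lemma, which shows that the linear functional $h\mapsto\eta_2(0)$ is injective on each invariant eigenspace.

\begin{lemma}\label{lem:simple}
If an invariant $h\in L^2$ satisfies $\LL h=\lambda h$ with $\lambda>0$, and $\eta_2(0)=0$, then $h=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:TT} we have $n_1\eta_1=-\eta_0-n_2\eta_2$, and the right side of~\eqref{eq:div} vanishes. Eliminating $\eta_1$ gives
\[
(v_1\mu\,\eta_0)'=n_2v_1\mu\,(\kappa_2-\kappa_1)\eta_2 .
\]
On $(0,1]$, the functions $v_1$ and $\mu$ are comparable to $x$ and $x^{n_1}$, while $\kappa_1=O(1/x)$, $\kappa_2=O(x)$, and $\kappa_2'=O(1)$. Let $S(x)=\max_{[0,x]}|\eta_2|$. Integrating from $0$ gives $|\eta_0|\le CS$ on $(0,1]$, and hence also $|\eta_1|\le CS$.

Equation~\eqref{eq:radial} with $i=2$ now gives $|(\mu\eta_2')'|\le C\mu S$. Integrating twice and using $\eta_2(0)=0$, we find $S(x)\le Cx^2S(x)$. So $h$ vanishes for small $x$. On $(0,\infty)$, the eigenvalue equation is a regular linear system of second-order ordinary differential equations for $(\eta_0,\eta_1,\eta_2)$. Therefore $h=0$.
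\end{proof}

The decay of $h$, which enters through~\eqref{eq:TT}, is needed here. If $u\neq0$ is a smooth invariant solution of $\Delta u=\lambda u$, then $\nabla^2u$ is a nonzero smooth invariant solution of $\LL h=\lambda h$ with $\eta_2(0)=0$. For this reason we do not follow the purely local argument of \cite[\S6.6]{AK}.

\section{Geometrically distinct solutions}\label{sec:distinct}

The final assertion of Main Theorem~\ref{MT2} is a special case of the following.

\begin{prop}
Each family $\fam$ from \S\ref{sec:ancient} contains uncountably many solutions, no two of which are isometric at any time at which both exist.
\end{prop}

\begin{proof}
The number
\[
I(a)=\int_\mfd\bigl|\Rc[g_a]\bigr|_{g_a}^2\,\mathrm d\mathrm{vol}_{g_a}
\]
depends only on the isometry class of $g_a$. It is real analytic in $a$. Indeed, $\Rc[g+h]=G*\nabla^2h+G*G*\nabla h*\nabla h$ depends analytically on $h\in H^{k+2}$ as an element of $L^2$, and so do $G$ and the volume density in the supremum norm.

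The derivative of $\Rc$ in a direction $h$ satisfying~\eqref{eq:TT} is $-\frac12\LL h$ \cite[1.174]{Besse}. Thus $\Rc[g_a]=-\frac12\LL a+O(|a|^2)$ in $L^2$, and
\begin{equation}\label{eq:I}
I(a)=\tfrac14\sum_i\lambda_i^2a_i^2+O(|a|^3),\qquad
\dot I(a):=DI(a)\cdot V(a)=\tfrac12\sum_i\lambda_i^3a_i^2+O(|a|^3).
\end{equation}
Choose an orbit with $a(0)\ne0$ so small that $\dot I(a(t))>0$ for all $t\le0$. The solutions $g^s(t)=g_{a(t-s)}$, $s\ge0$, lie in $\fam$. At each $t\le0$ they have pairwise different values of $I$, so no two are isometric.

If one continues them past $t=0$, as $h^{2,\alpha}$ metrics uniformly equivalent to $g$, they remain distinct. Indeed, they are smooth by interior regularity, and they differ by diffeomorphisms from complete Ricci flows with bounded curvature on compact time intervals. Two such Ricci flows that agree at a time $T>0$ agree on $[0,T]$, by Kotschwar's theorem~\cite{Kot}. So an isometry at time $T$ would produce one at time $0$.
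\end{proof}

Main Theorem~\ref{MT2} is now proved.

\medskip
When $N=1$ there are only two nonconstant orbits, so time translates cannot be avoided. If $\lambda_1>\lambda_N$, as in every invariant B\"ohm family with $N\ge2$, there are uncountably many distinct solutions even modulo time translation. To see this, note that for small $\gamma>0$ the level set $\{I=\gamma\}$ near $0$ is a sphere around the origin, by the Morse lemma. By~\eqref{eq:I}, $\dot I/I$ is close to $2\lambda_1$ where this sphere meets the first axis, and close to $2\lambda_N$ where it meets the last. So $\dot I$ takes uncountably many values on it. Suppose $a(0),b(0)$ lie on the sphere, $s\ge0$, and $g_{a(t-s)}$ is isometric to $g_{b(t)}$ for all $t\le0$. Then $I(a(-s))=\gamma=I(a(0))$, so $s=0$. Hence $I(a(t))\equiv I(b(t))$, and $\dot I(a(0))=\dot I(b(0))$.

\appendix

\section{Formulas for doubly warped products}\label{app:warped}

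Let $g$ be as in Proposition~\ref{prop:Bohm}, and let $\{i,j\}=\{1,2\}$. Use an orthonormal frame consisting of $\partial_x$ and vectors tangent to the two spheres. Its coordinate planes diagonalize the curvature operator, with sectional curvatures
\[
K_{0i}=-\kappa_i'-\kappa_i^2,\qquad K_{ii}=v_i^{-2}-\kappa_i^2,\qquad K_{12}=-\kappa_1\kappa_2 .
\]
Ricci-flatness gives
\begin{equation}\label{eq:Ricci}
K_{0i}+(n_i-1)K_{ii}+n_jK_{12}=0,\quad\text{that is,}\quad
\kappa_i'=\frac{n_i-1}{v_i^2}-\kappa_i(n_1\kappa_1+n_2\kappa_2).
\end{equation}
Together with the limits of $v_i'$, this yields~\eqref{eq:asymp} and $|\Rm|=O(x^{-2})$. For large $R$, the region $|x-R|\le1$ is uniformly bi-Lipschitz to the product of an interval and two spheres of radius $R$. So unit balls have volume bounded below. With bounded curvature, this bounds the injectivity radius below~\cite{CGT}. Thus $g$ has decaying curvature.

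The principal isotropy group $\mathrm O(n_1)\times\mathrm O(n_2)$ splits the tangent space into three inequivalent irreducible summands, which gives the form~\eqref{eq:form}. The functions $\eta_0,\eta_1,\eta_2$ are components of $h$ in a parallel frame along a radial geodesic, so they are smooth up to $x=0$.

Apart from the radial derivatives of these functions, the only nonzero components of $\nabla h$ are $(\nabla_eh)(e,\partial_x)=(\nabla_eh)(\partial_x,e)=\kappa_i(\eta_0-\eta_i)$, for frame vectors $e$ tangent to $\mathcal S^{n_i}$. Taking a trace gives~\eqref{eq:div}, and varying $\int|\nabla h|^2$ gives
\[
(\Delta h)_i=\mu^{-1}(\mu\eta_i')'+2\kappa_i^2(\eta_0-\eta_i).
\]
The curvature term in $(\LL h)_i$ is $2K_{0i}\eta_0+2(n_i-1)K_{ii}\eta_i+2n_jK_{12}\eta_j$. Adding it, and eliminating $K_{ii}$ by~\eqref{eq:Ricci}, gives~\eqref{eq:radial}. Compare also~\cite{GHP,Ver}.

\section{Function spaces}\label{app:spaces}

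We write $H^j$ for the tensors with weak covariant derivatives up to order $j$ in $L^2$, and $H^{-1}$ for the dual of $H^1$. The space $C_b^\infty$ consists of the smooth tensors that are bounded along with each covariant derivative. Its closure in the uniform $C^{j,\alpha}$ norm $\|\cdot\|_{j,\alpha}$ is $h^{j,\alpha}$.

If $g$ is Ricci-flat with bounded geometry, then each $\nabla^j\Rm$ is bounded in terms of $j$, $d$, and $K$, by Shi's estimates~\cite{Shi} for the stationary flow. So $\mfd$ is covered, with bounded overlap, by normal coordinate balls of a fixed radius, in which the metric, its inverse, and a subordinate partition of unity have uniformly bounded derivatives of each order \cite[Appendix~1]{Shubin}. The following Euclidean facts therefore hold on $\mfd$. Here $A=\Delta+W$ is as in \S\ref{sec:linear}.

\begin{enumerate}[(F1)]
\item \emph{Sobolev inequalities.} $C_c^\infty$ is dense in each $H^j$. If $k>d/2$, then $\|u\otimes v\|_{H^k}\le C\|u\|_{H^k}\|v\|_{H^k}$ and $\|u\|_{C^j}\le C\|u\|_{H^{k+j}}$.

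\item \emph{Interior regularity.} An $L^2$ weak solution of $(z-A)h=f$ on $B_1(p)$ satisfies
\[
\|h\|_{Y(B_{1/2}(p))}\le C\bigl(\|h\|_{L^2(B_1(p))}+\|f\|_{Z(B_1(p))}\bigr)
\]
for $(Y,Z)=(C^1,C^0)$, $(C^{j+2,\alpha},C^{j,\alpha})$, or $(H^{j+2},H^j)$, with $j\ge0$. The constant depends only on the pair $(Y,Z)$, on $d$ and $K$, and on bounds for $W$ and $|z|$.

\item \emph{Global regularity.} If $h\in L^2$ and $Ah\in H^j$, then $h\in H^{j+2}$ and $\|h\|_{H^{j+2}}\le C(\|h\|_{L^2}+\|Ah\|_{H^j})$. This is the last case of (F2), squared and summed over a cover.

\item \emph{Mollification.} For $f\in C^{0,\alpha}$ and $0<r<1$, convolution in the charts at a scale proportional to $r$ produces $f_r\in C_b^\infty$ with
\[
r^{-\alpha}\|f-f_r\|_{C^0}+\|f_r\|_{0,\alpha}+r^{2-\alpha}\|f_r\|_{C^2}\le C\|f\|_{0,\alpha}.
\]
\end{enumerate}

\section{Absence of negative eigenvalues}\label{app:embedded}

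The following supplement to Main Theorem~\ref{MT2} is Rellich's classical argument by separation of variables.

\begin{prop}
On a B\"ohm metric, $\LL$ has no negative eigenvalue in $L^2$.
\end{prop}

\begin{proof}
Suppose that $\LL h=-\xi^2h$, with $\xi>0$ and $0\ne h\in H^2$. Radial parallel transport identifies $h$ with a family $u(x)$ of sections of a fixed homogeneous bundle over $\mathcal S^{n_1}\times\mathcal S^{n_2}$. After projecting to a $\grp$-isotypic component, we may assume by the Peter--Weyl theorem that $u$ takes values in a finite-dimensional space of smooth sections.

The tangential part of $\nabla$ is a combination of fixed operators with coefficients $1/v_i$ and $\kappa_i$, so it is $O(1/x)$ on this space. Since $\Rm=O(x^{-2})$, the function $y=\mu^{1/2}u$ solves a regular linear system $y''+\xi^2y=O(x^{-2})\,y$ on $(0,\infty)$. Hence $\mathcal E=|y'|^2+\xi^2|y|^2$ is positive, and $|\mathcal E'|\le Cx^{-2}\mathcal E$ for $x\ge1$. So $\mathcal E$ has a positive limit at infinity. But $h\in H^1$ implies $\int_1^\infty\mathcal E\,\mathrm dx<\infty$, a contradiction.
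\end{proof}

\end{document}
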